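\documentclass[11pt]{amsart}

\usepackage{amsfonts,amssymb,mathrsfs,mathtools}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\sG{\mathscr{G}}
\def\sO{\mathscr{O}}
\def\sS{\mathscr{S}}
\def\vv{\mathbf{v}}

\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\newcommand{\bwed}{\textstyle\bigwedge\nolimits}
\newcommand{\cExt}{\mathcal{E}\!\mathit{xt}}
\newcommand{\cHom}{\mathcal{H}\!\mathit{om}}
\newcommand{\oPrym}{\overline{\Prym}}
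\newcommand{\wt}{\widetilde}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\begin{document}

\title[Modularity of the Laza--Sacc\`a--Voisin tenfold]{Incident lines and the modularity of the Laza--Sacc\`a--Voisin tenfold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Hyper-K\"ahler manifolds, cubic fourfolds, moduli spaces of sheaves.}

\begin{abstract}
We give a short proof of Bottini's theorem that the Laza--Sacc\`a--Voisin tenfold of a general cubic fourfold is a smooth connected component of a moduli space of sheaves on the variety of lines.
The proof rests on restriction to curves and Serre duality, and uses no derived equivalences, no hyperholomorphic bundles, and no specialization of the cubic.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
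A line bundle on a smooth Lagrangian subvariety of a hyper-K\"ahler (HK) manifold, viewed as a torsion sheaf, moves in a smooth symplectic family.
This goes back to Donagi and Markman \cite{DM}.
Much less is known when the Lagrangian becomes singular.
The basic example comes from a smooth cubic fourfold $Y$.
Its variety of lines $X=F(Y)$ is a HK fourfold, and the lines in a smooth hyperplane section $Y_H$ form a Lagrangian surface $Z\subset X$, whose Picard variety is the intermediate Jacobian $J(Y_H)$.
For general $Y$, Laza, Sacc\`a and Voisin \cite{LSV} compactified the family of these abelian varieties to a HK tenfold $J_Y\to\P^5$, and suggested looking for a modular compactification among sheaves on $X$.

Fix a polarization $\lambda$ on $X$, and let $M_{\vv_0}(X,\lambda)$ be the moduli space of semistable sheaves with Mukai vector $\vv_0=v(\sO_Z)$.
Let $M^\circ_{\vv_0}(X,\lambda)$ be the closure of the locus of algebraically trivial line bundles on the surfaces $Z$.
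Our purpose is to give a simpler proof of the following theorem of Bottini \cite[Theorem 1.1]{Bot}.

\begin{Thm}[Section \ref{sec:Conclusion}]\label{thm:Main}
Let $Y$ be a general cubic fourfold and let $\lambda$ be an arbitrary polarization on $X$.
The scheme $M_{\vv_0}(X,\lambda)$ is smooth along $M^\circ_{\vv_0}(X,\lambda)$, which is one of its connected components.
There is an isomorphism
\[
M^\circ_{\vv_0}(X,\lambda)\cong J_Y
\]
under which the map sending a sheaf to its support becomes the Lagrangian fibration $J_Y\to\P^5$.
In particular, $M^\circ_{\vv_0}(X,\lambda)$ is a HK manifold of type OG10.
\end{Thm}

The proof also shows that every sheaf $G$ in this component is Cohen--Macaulay and satisfies $\bwed^2\Ext^1(G,G)\cong\Ext^2(G,G)$.

\subsection{Strategy of the proof}
Let $P$ be the closure of the varieties $\Pic^0(Z)$ in the relative moduli space of torsion-free sheaves on the surfaces of lines.
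As in \cite{Bot}, there are two tasks: to identify $P$ with $J_Y$, and to show that $P\to M_{\vv_0}(X,\lambda)$ is an open embedding.

\subsubsection{The comparison with $J_Y$}
The lines meeting a general line $l\subset Y_H$ form a curve $C_l\subset Z$, and the fiber of $J_Y$ over $H$ is a compactified Prym variety of $C_l$.
Restriction to these curves gives a morphism $P\to J_Y$.
We twist $G\in P$ by a line bundle $A$ of class $2C_l$, so that $\chi(G\otimes A)=1$.
For a suitable $A$, the restriction of $G\otimes A$ to $C_l$ has at most one section up to scalars, and this forces $\chi(G^{**}\otimes A)\le1$.
Hence $G$ is reflexive and $G\otimes A$ has exactly one section.
Using that section we recover $G$ from its restrictions, so $P\to J_Y$ is injective, and therefore an isomorphism.

\subsubsection{The tangent spaces}
We then need $\ext^1_X(G,G)=10$ for all $G\in P$.
For line bundles, and for all sheaves over one-nodal hyperplane sections, the local-to-global spectral sequence gives the sharp upper bound.
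This leaves a subset of codimension at least $3$.
The Yoneda product and Serre duality define a bilinear form on $\bwed^2T_P$.
It is non-degenerate at a general point, hence at every point, because $\omega_P$ is trivial.
It follows that the excess tangent directions are computed by a three-term complex of vector bundles.
Such a complex is exact as soon as it is exact outside codimension $3$.

\subsection{Related works}
The outline above is taken from \cite{Bot}: compare with the Prym variety by restriction, check smoothness outside codimension $3$, and conclude by duality.
The two proofs differ in how these steps are carried out.

Bottini obtains the Cohen--Macaulay property and the isomorphism with $J_Y$ from Arinkin's autoduality of compactified Jacobians \cite{Ari}.
Here this is replaced by the count of sections in Section \ref{sec:Picard}.
For smoothness, he specializes $Y$ until $X$ has a Lagrangian fibration, constructs a twisted Fourier--Mukai equivalence, and proves that it turns the sheaves into slope stable, projectively hyperholomorphic bundles.
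Verbitsky's Hard Lefschetz theorem then makes $\Ext^1$ symplectic.
This is used to improve a bound of $11$ to $10$ in the nodal case, and again in the smoothness criterion of \cite[Section 7.4]{Bot}.
Finally the cubic is deformed back.
Our Proposition \ref{prop:Nodal} gives $10$ directly, and Theorem \ref{thm:Criterion} is a version of his criterion for arbitrary stable sheaves, so the passage to vector bundles is no longer needed.
No result of \cite{Bot} is used below.
The vector bundles have a second role in \cite{Bot}, where they produce $20$-dimensional families of polarized manifolds of type OG10.
We do not reprove that additional result.

Dutta and Marquand \cite{DuM}, using in part the results of \cite{Bot}, show that the normalization of $P$ is smooth for an explicit class of cubics.
They do not consider the moduli space of sheaves on $X$.
Bottini and Carini \cite{BC} apply Theorem \ref{thm:Main} to moduli spaces with Mukai vector $n\vv_0$, and Yu \cite{Yu} proves autoduality for compactified Prym varieties.
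See \cite{BMS} for a survey.

We borrow several classical ideas.
The way we remove sections in Lemma \ref{lem:Twist} is Mumford's \cite{Mum}.
Telling reflexive sheaves apart by their restrictions to curves is familiar from the algebraic construction of the Donaldson--Uhlenbeck space \cite[Section 8.2]{HL}.
The last step of Theorem \ref{thm:Criterion} is an easy case of the acyclicity lemma of Peskine and Szpiro \cite{PS}.

\subsection{Structure of the paper}
In Section \ref{sec:Curves} we state what we need from \cite{LSV} and study the curves $C_l$.
In Section \ref{sec:Picard} we prove that $P\cong J_Y$.
In Section \ref{sec:Tangent} we bound the tangent spaces outside codimension $3$.
Section \ref{sec:Criterion} contains the smoothness criterion, and Section \ref{sec:Conclusion} the proof of Theorem \ref{thm:Main}.

\subsection{Notations and conventions}
\begin{itemize}
\item We work over $\C$. A general point is a point of a dense Zariski open subset, and stability is Gieseker stability.
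\item We set $B=|\sO_Y(1)|\cong\P^5$, and $U\subset B$ is the locus of smooth hyperplane sections.
\item The tautological rank two subbundle on a variety of lines is $\sS$.
\item For a sheaf $F$ on a variety $V$ we write $F^*=\cHom_V(F,\sO_V)$.
\end{itemize}

\section{Curves of incident lines}\label{sec:Curves}

\subsection{Review: surfaces of lines and Prym varieties}\label{sec:Review}
Let $\cF\subset X\times B$ be the variety of pairs $(l,H)$ with $l\subset H$.
It is a $\P^3$-bundle over $X$, hence smooth.
Its fiber $Z=F(Y_H)$ over $H\in B$ is the zero scheme of a section of $\sS^*$ on $X$.
We write $i\colon Z\hookrightarrow X$ for the inclusion.

A line $l\subset Y_H$ is \emph{very good} if the conic bundle $\mathrm{Bl}_lY_H\to\P^2$ has reduced fibers, and the scheme $C_l$ of lines in these fibers is an integral curve.
In this case $C_l$ is an \'etale double cover $\pi\colon C_l\to D_l$ of the discriminant quintic $D_l\subset\P^2$.
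We denote the covering involution by $\iota$.
The following statement summarizes the construction of $J_Y$.

\begin{Thm}[{\cite[Main Theorem, Lemma 2.5, Proposition 2.10, Sections 4--5]{LSV}}]\label{thm:LSV}
Let $Y$ be a general cubic fourfold.
\begin{enumerate}
\item Every fiber of $\cF\to B$ is an integral surface. The very good lines form an open subset $\cF_0\subset\cF$, which is smooth and surjective over $B$.
\item Let $\cC\to\cF_0$ be the family of the curves $C_l$. Let $\oPrym$ be the closure, in its relative compactified Jacobian, of the Prym varieties of the smooth covers. The fibers of $\oPrym\to\cF_0$ are irreducible of dimension $5$, and every $F\in\oPrym$ satisfies $\iota^*F\cong F^*$.
\item There are a projective HK manifold $J_Y$ of type OG10, a Lagrangian fibration $J_Y\to B$, and an isomorphism $\oPrym\cong J_Y\times_B\cF_0$ over $\cF_0$. For $H\in U$ it restricts to Mumford's isomorphism of abelian varieties $\Prym(C_l/D_l)\cong J(Y_H)$.
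\end{enumerate}
\end{Thm}

We fix a smooth cubic $Y$ for which this theorem holds, and impose no further condition on it.
By (1), the map $\cF\to B$ is flat, and each $Z$ is a local complete intersection with normal bundle $\sS^*|_Z$ and ample canonical bundle $\omega_Z=\det\sS^*|_Z$.

We also use the following classical facts for $H\in U$; see \cite{CG}, \cite[Chapter 5]{Huy} and \cite{Voi}.
The surface $Z$ is smooth and Lagrangian, with
\begin{equation}\label{eq:Invariants}
K_Z^2=45,\qquad\chi(\sO_Z)=6.
\end{equation}
It has $b_1(Z)=10$, and the cup product is an isomorphism
\begin{equation}\label{eq:Cup}
\bwed^2H^1(Z,\C)\cong H^2(Z,\C).
\end{equation}
For general $l$, restriction to $C_l$ identifies $\Pic^0(Z)$ with $\Prym(C_l/D_l)$.
By flatness, \eqref{eq:Invariants} holds for all $H\in B$.
By continuity, the smooth locus of every $Z$ is Lagrangian.

A very good line is a smooth point of $Z$, so it avoids the singularities of $Y_H$.
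Since lines cover $Y_H$, generic smoothness shows that the normal bundle of a general line is generically generated by sections.
It has degree zero, so it is trivial.
We shrink $\cF_0$ to the open set where $N_{l/Y_H}$ is trivial, which does not affect Theorem \ref{thm:LSV}, and we write $Z_0=Z\cap\cF_0$.

For $l\in Z_0$ no plane is tangent to $Y_H$ along $l$.
Thus every line $m\in C_l$ is different from $l$, and determines the plane $\langle l,m\rangle$, also in families.
This gives a closed embedding $\cC\subset\cF\times_B\cF_0$, under which $C_l$ is the curve of all lines $m\neq l$ meeting $l$.
The total space $\cC$ is integral, and has codimension one in a smooth variety.
So the curves $C_l\subset Z$, for $l\in Z_0$, are algebraically equivalent Cartier divisors.

\subsection{Line bundles on $C_l$}
For smooth cubic threefolds the next lemma is classical.
We need it for all $H\in B$.

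\begin{Lem}\label{lem:Curves}
Let $l\in Z_0$, and set $C=C_l$ and $\eta=\sO_Z(C)|_C$.
\begin{enumerate}
\item We have $\deg\eta=5$ and $h^0(\eta^k)\ge2$ for all $k\ge1$. Moreover $\omega_C\cong(\eta\otimes\iota^*\eta)^2$, so that $\chi(\sO_C)=-10$.
\item The divisor $C$ is ample.
\item Given a finite subset of $Z$, the curve $C$ avoids it if $l$ is general.
\item If $l$ is general and $x,x'\in C$ are general, then $\sO_C(\iota x-x+\iota x'-x')$ is the restriction of an element of $\Pic^0(Z)$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) Let $q\colon C\to l$ be the map $m\mapsto m\cap l$, and let $\xi=q^*\sO_l(1)$.
Projection from $l$ gives an exact sequence
\[
0\to\xi^{-1}\to\sS|_C\to\pi^*\sO(-1)\to0,
\]
hence $\omega_Z|_C\cong\xi\otimes\pi^*\sO(1)$.
Choose coordinates on $H$ with $l=\{z_0=z_1=z_2=0\}$, and let $\sum z_aQ_a(u_0,u_1)$ be the part of the equation of $Y_H$ which is linear in $z$.
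The conic over $[z]\in\P^2$ meets $l$ in the divisor $\sum z_aQ_a=0$.
For $[z]=\pi(m)$ this divisor is $q(m)+q(\iota m)$.
So the graphs of $q$ and $q\circ\iota$ add up to a divisor of class $\pi^*\sO(1)\boxtimes\sO_l(2)$ on $C\times l$, which gives
\[
\xi\otimes\iota^*\xi\cong\pi^*\sO(1).
\]
In particular $\deg q=5$.
Since $\omega_C=\pi^*\omega_{D_l}=\pi^*\sO(2)$, adjunction yields $\eta\cong\iota^*\xi$, and (1) follows.

(2) We have found $C^2=5$ and $K_Z\cdot C=15$.
By \eqref{eq:Invariants}, the class $K_Z-3C$ has square zero and is orthogonal to $K_Z$.
The Hodge index theorem on a resolution of $Z$ shows that it is numerically trivial.

(3) Fix $m\in Z$.
Take $l\neq m$ in $Z_0$ and a general point $y\in l$, so that $y\notin m$.
The line $l$ and the five lines in $q^{-1}(y)$ are not coplanar, because a plane through $l$ contains at most two other lines of $Y_H$.
Hence one of these six lines misses $m$.
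Therefore the lines meeting $m$ form a proper closed subset of the irreducible surface $Z$, as required.

(4) By (3), a general $C$ is not contained in $Z\setminus Z_0$, so a general $x\in C$ lies in $Z_0$.
The curve $C_x$ contains $l$, so it differs from $C$ and cuts on it an effective divisor of degree $5$.
This divisor contains $\iota x$ and the four points of $q^{-1}(q(x))$ other than $x$.
These five points are distinct, since $q$ has odd degree and so is not $\iota$-invariant.
Thus $\sO_Z(C_x)|_C\cong\xi(\iota x-x)$, and the line bundle we want is $\sO_Z(C_x-C_{\iota x'})$.
\end{proof}

\section{Compactified Picard scheme}\label{sec:Picard}
Consider the relative moduli space of rank one torsion-free sheaves on the fibers of $\cF\to B$, with the Hilbert polynomial of $\sO_Z$.
All these sheaves are stable, so this space is projective over $B$ and has a universal sheaf \'etale locally \cite[Section 4.3]{HL}.
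Let $P$ be the closure in it of the abelian scheme $\Pic^0(\cF_U/U)$, with the reduced structure.
It is an integral projective variety of dimension $10$.
Our goal is to prove that $P\cong J_Y$.

\subsection{Restriction to curves}
Let $G$ be a rank one torsion-free sheaf on $Z$.
As $Z$ is a Gorenstein surface, $G^{**}$ is Cohen--Macaulay and $G^{**}/G$ has finite length.
The restriction $G|_{C_l}$ is torsion-free exactly when $G$ has depth $2$ along $C_l$, that is, when $C_l$ avoids the support of $G^{**}/G$.
By Lemma \ref{lem:Curves}(3), this holds for general $l$.
The restriction has rank one, because $Z$ is smooth at the smooth points of the Cartier divisor $C_l$.

\begin{Prop}\label{prop:Rho}
There is a morphism $\rho\colon P\to J_Y$ over $B$ with the following property.
If $G\in P$ and $G|_{C_l}$ is torsion-free, then $G|_{C_l}$ is the point of $\oPrym$ corresponding to $(\rho(G),l)$.
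\end{Prop}

\begin{proof}
The scheme $P\times_B\cF_0$ is smooth over $P$ with irreducible fibers, so it is integral.
A local equation of $C_l$ is a non-zero-divisor on $G$, so the sheaves $G|_{C_l}$ form a flat family, \'etale locally on this scheme.
The locus $W$ where they are torsion-free is open, and $W\to P$ is smooth and surjective.
Restriction defines a morphism from $W$ to the relative compactified Jacobian of $\cC$.
It sends a dense subset into $\oPrym$, so it factors through $\oPrym$.
Projecting to $J_Y$, we get $\wt\rho\colon W\to J_Y$.

For $H\in U$, the maps $\wt\rho(-,l)\colon\Pic^0(Z)\to J(Y_H)$ form a connected family of homomorphisms of abelian varieties, so they do not depend on $l$.
The two pullbacks of $\wt\rho$ to the integral scheme $W\times_PW$ therefore agree over $U$, and hence everywhere.
Thus $\wt\rho$ descends to $P$.
\end{proof}

\subsection{A twist with one section}

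\begin{Lem}\label{lem:Twist}
Let $G\in P$ be a sheaf on $Z$.
There is a line bundle $A$ on $Z$, algebraically equivalent to $\sO_Z(2C_l)$, such that $h^0((G\otimes A)|_{C_l})\le1$ for general $l\in Z_0$.
\end{Lem}

\begin{proof}
By semicontinuity, it suffices to achieve this for one curve $C=C_l$, which we take to be general.
By Proposition \ref{prop:Rho}, Theorem \ref{thm:LSV}(2) and Lemma \ref{lem:Curves}(1), the torsion-free sheaf $E=G|_C\otimes\eta^2$ satisfies
\begin{equation}\label{eq:Symmetry}
\iota^*E\cong\cHom(E,\omega_C),\qquad\chi(E)=0.
\end{equation}
These conditions are preserved if we replace $E$ by $E(\iota x-x)$, for a smooth point $x\in C$.
Together with Riemann--Roch and Serre duality, they give
\[
h^0(E(\iota x))=1+h^0(E(-x)).
\]
Put $r=h^0(E)$ and let $x$ be general.
If $r>0$, then $h^0(E(-x))=r-1$.
So $H^0(E(\iota x))=H^0(E)$, and consequently $h^0(E(\iota x-x))=r-1$.
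If $r=0$, then $h^0(E(\iota x-x))\le1$.
Hence after a large even number of such replacements we have $h^0\le1$.
By Lemma \ref{lem:Curves}(4), the resulting sheaf is the restriction of $G(2C)\otimes L$ for some $L\in\Pic^0(Z)$.
\end{proof}

The following count is the main step of the section.

\begin{Prop}\label{prop:OneSection}
Let $G\in P$ be a sheaf on $Z$, let $C=C_l$ with $l\in Z_0$, and let $A$ be algebraically equivalent to $\sO_Z(2C)$.
Assume that $E=(G\otimes A)|_C$ is torsion-free and that $h^0(E)\le1$.
Then $G$ is Cohen--Macaulay, and
\[
H^0(Z,G\otimes A)\to H^0(C,E)
\]
is an isomorphism of one-dimensional spaces.
\end{Prop}

\begin{proof}
We have $\chi(G)=6$ and $\chi(G|_C)=\chi(\sO_C)=-10$.
Hence $\chi(E)=0$ and
\[
\chi(G\otimes A)=\chi(G(2C))=6+(-10+5)+(-10+10)=1.
\]
Set $G'=G^{**}\otimes A$.
Since $E$ is torsion-free, $G'|_C=E$.

A non-zero section of $G'$ comes from $G'(-kC)$ for a largest $k\ge0$, and then restricts to a non-zero section of $E\otimes\eta^{-k}$.
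Multiplication by the latter embeds $H^0(\eta^k)$ into $H^0(E)$.
By Lemma \ref{lem:Curves}(1) we must have $k=0$.
Thus $H^0(G')\to H^0(E)$ is injective.

In the same way, a non-zero map $G'\to\omega_Z$ factors through $\omega_Z(-kC)$ for a largest $k\ge0$, and gives a non-zero map $E\to\omega_C\otimes\eta^{-k-1}$.
This embeds $H^0(\eta^{k+1})$ into $\Hom(E,\omega_C)$, which is impossible because $h^1(E)=h^0(E)\le1$.
By Serre duality, $H^2(G')=0$.
Therefore
\[
1+\length(G^{**}/G)=\chi(G')\le h^0(G')\le h^0(E)\le1.
\]
So $G=G^{**}$, and all the inequalities are equalities.
\end{proof}

\subsection{Recovering a sheaf from its restrictions}

\begin{Thm}\label{thm:Picard}
Every sheaf in $P$ is Cohen--Macaulay, and $\rho\colon P\to J_Y$ is an isomorphism.
\end{Thm}

\begin{proof}
The first claim follows from Lemma \ref{lem:Twist} and Proposition \ref{prop:OneSection}.
The varieties $P$ and $J_Y$ are integral and projective of dimension $10$, and $J_Y$ is smooth.
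By Zariski's main theorem it is enough to show that $\rho$ is injective.

Suppose that $\rho(G_1)=\rho(G_2)$.
The two sheaves live on the same surface $Z$, and $G_1|_{C_l}\cong G_2|_{C_l}$ for all $l\in Z_0$ by Proposition \ref{prop:Rho}.
So the line bundle $A$ given by Lemma \ref{lem:Twist} for $G_1$ also works for $G_2$.
For $a=1,2$, embed $G_a\otimes A$ into the constant sheaf $\C(Z)$ by sending a generator of $H^0(G_a\otimes A)$ to $1$.
Call the image $I_a$, and let $I=I_1+I_2$.

Take a general $C=C_l$, so that $I|_C$ is torsion-free, and let $u_a\colon I_a|_C\to I|_C$ be the natural maps.
By Proposition \ref{prop:OneSection}, the section $1$ spans the line $H^0(I_a|_C)$.
Hence there is an isomorphism $\varphi\colon I_1|_C\to I_2|_C$ with $\varphi(1)=1$.
The map $u_1-u_2\circ\varphi$ kills $1$, so it factors through a torsion sheaf, and therefore vanishes.
Thus $u_1$ and $u_2$ have the same image.
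As their images generate $I|_C$, both are surjective.

This means that the support of $I/I_a$ is disjoint from the ample curve $C$, so it is finite.
Since $I_a$ has depth $2$ and $I$ is torsion-free, we get $I_a=I$.
Hence $G_1\cong G_2$.
\end{proof}

\begin{Cor}\label{cor:Fibers}
For every $H\in B$, the fiber $P_H$ has dimension $5$ and contains $\Pic^0(Z)$ as a dense open subset.
If $G\in P_H$ is invertible outside a finite subset of $Z$, then it is invertible.
\end{Cor}

\begin{proof}
By Theorems \ref{thm:Picard} and \ref{thm:LSV}, $P_H$ is irreducible of dimension $5$.
Its open subset of line bundles contains $\sO_Z$, so it is dense and contained in $\Pic^0(Z)$.
The group $\Pic^0(Z)$ is irreducible of dimension $h^1(\sO_Z)\le5$, by Lemma \ref{lem:Bott}.
Hence $P_H$ is its closure, and $\Pic^0(Z)$ acts on $P_H$.

Let $G$ be invertible outside a finite set.
If $G\otimes L\cong G$, then $L$ is trivial outside this set, hence trivial because $Z$ is Cohen--Macaulay.
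So the orbit of $G$ has dimension $5$, and it must meet the open subset $\Pic^0(Z)$.
\end{proof}

\section{Tangent spaces}\label{sec:Tangent}
For a sheaf $G$ on $Z$, we write $\Ext^k_X(G,G)$ for $\Ext^k(i_*G,i_*G)$, and similarly for the local Ext sheaves.
The local-to-global spectral sequence gives
\begin{equation}\label{eq:LocalToGlobal}
\ext^1_X(G,G)\le h^1(\cHom(G,G))+h^0(\cExt^1_X(G,G)).
\end{equation}

\subsection{Line bundles}
The following lemma is known; compare \cite[Section 8.2]{Bot} and \cite{Mla}.

\begin{Lem}\label{lem:LineBundles}
For every $H\in B$ and every line bundle $G$ on $Z$, we have $\ext^1_X(G,G)\le10$.
If $H\in U$ and equality holds, then the map
\[
\bwed^2\Ext^1_X(G,G)\to\Ext^2_X(G,G),\qquad a\wedge b\mapsto a\circ b-b\circ a,
\]
is an isomorphism.
\end{Lem}

\begin{proof}
Since $i$ is a regular embedding, the algebra $\cExt^*_X(G,G)$ is the exterior algebra of $N_{Z/X}=\sS^*|_Z$.
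The bound follows from \eqref{eq:LocalToGlobal} and Lemma \ref{lem:Bott}.

If $H\in U$, then $N_{Z/X}\cong\Omega_Z$.
The local-to-global spectral sequence is multiplicative, and its second page is the algebra $\bigoplus H^p(Z,\Omega^q_Z)\cong H^*(Z,\C)$.
If $\ext^1_X(G,G)=10=b_1(Z)$, all differentials vanish on classes of total degree $1$.
By \eqref{eq:Cup}, they also vanish in total degree $2$.
So our map respects the filtrations, and on the associated graded spaces it is twice the isomorphism \eqref{eq:Cup}.
\end{proof}

\subsection{Nodal cubic threefolds}
Suppose that the only singularity of $Y_H$ is one ordinary double point.
We recall the structure of $Z$ from \cite[Sections 7--8]{CG} and \cite[Sections 2--4]{GK}.
Its singular locus is the smooth connected curve $\Gamma$ of lines through the node, which has genus $4$.
Along $\Gamma$, the surface is analytically isomorphic to $\{xy=0\}\subset\C^3$.
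The normalization is $\nu\colon\wt Z=\Gamma^{(2)}\to Z$.
The preimage of $\Gamma$ consists of two disjoint, algebraically equivalent curves $\Gamma_1$ and $\Gamma_2$, each mapping isomorphically to $\Gamma$.
In particular $\Gamma_1^2=\Gamma_2^2=0$.

\begin{Prop}\label{prop:Nodal}
If $Y_H$ has exactly one node and no other singularity, then $\ext^1_X(G,G)\le10$ for every $G\in P_H$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem:LineBundles} we may assume that $G$ is not invertible.
Being Cohen--Macaulay, it is invertible away from $\Gamma$.
By Corollary \ref{cor:Fibers}, it is then invertible at no point of $\Gamma$.
So no local homomorphism $G\to\sO_Z$ is surjective at a point of $\Gamma$, which means that $G^*=\cHom(G,I_\Gamma)$.
The ideal $I_\Gamma=\nu_*\sO_{\wt Z}(-\Gamma_1-\Gamma_2)$ is a $\nu_*\sO_{\wt Z}$-module, hence so are $G^*$ and $G=G^{**}$.
Thus $G=\nu_*L$, where $L$ is Cohen--Macaulay of rank one on the smooth surface $\wt Z$, that is, a line bundle.

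In an analytic neighborhood of $\Gamma$, the surface $Z$ is the union of two smooth branches $Z_1$ and $Z_2$, corresponding to $\Gamma_1$ and $\Gamma_2$.
There $G=L_1\oplus L_2$, with $L_a$ a line bundle on $Z_a$.
For $a\neq b$ we have $\cHom(L_a,L_b)=0$ and
\[
\cExt^1_X(L_a,L_a)=N_{Z_a/X},\qquad
\cExt^1_X(L_a,L_b)\cong L_a^{-1}|_\Gamma\otimes L_b(\Gamma)|_\Gamma.
\]
The last isomorphism is the connecting map obtained by applying $\cHom(L_a,-)$ to
\[
0\to L_b\to L_b(\Gamma)\to L_b(\Gamma)|_\Gamma\to0.
\]
To check that it is bijective, take local coordinates with $Z_a=\{x=w=0\}$ and $Z_b=\{y=w=0\}$.
The Koszul complex of $(x,w)$ gives $\cExt^1_X(\sO_{Z_a},\sO_{Z_b})=\sO_{Z_b}/(x)$, and the connecting map sends $1/x$ to a generator.

The immersion $\wt Z\to X$ is Lagrangian, so its normal bundle is $\Omega_{\wt Z}$.
We obtain
\[
\cHom(G,G)=\nu_*\sO_{\wt Z},\qquad
\cExt^1_X(G,G)\cong\nu_*\Omega_{\wt Z}\oplus L_{12}\oplus L_{21},
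\]
where $L_{ab}$ is a line bundle on $\Gamma$ of degree $L\cdot(\Gamma_b-\Gamma_a)+\Gamma_b^2=0$.
Since $\wt Z$ has irregularity $4$, the inequality \eqref{eq:LocalToGlobal} gives $\ext^1_X(G,G)\le4+4+1+1$.
\end{proof}

\section{Families of stable sheaves on fourfolds}\label{sec:Criterion}
In this section $X$ is any smooth projective fourfold with trivial canonical bundle, and we fix an isomorphism $H^4(X,\sO_X)\cong\C$.
Let $j\colon P\to M$, $t\mapsto G_t$, be a morphism from a smooth variety to a moduli space of stable sheaves on $X$.
Its differential is the Kodaira--Spencer map $\kappa_t\colon T_tP\to\Ext^1(G_t,G_t)$.
We also consider
\[
\mu_t\colon\bwed^2T_tP\to\Ext^2(G_t,G_t),\qquad
a\wedge b\mapsto\kappa_t(a)\circ\kappa_t(b)-\kappa_t(b)\circ\kappa_t(a).
\]
\'Etale locally on $P$, the sheaves $G_t$ form a flat family.
Its Kodaira--Spencer map, the Yoneda product and the trace are defined over the base, and commute with restriction to points; see \cite[Sections 10.1--10.2]{HL}.

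\begin{Thm}\label{thm:Criterion}
Let $P$ be smooth, connected and projective of dimension $d\ge2$, with trivial canonical bundle.
Assume that:
\begin{enumerate}
\item[(A)] $\ext^1(G_t,G_t)\le d$ outside a closed subset $\Sigma\subset P$ of codimension at least $3$;
\item[(B)] $\kappa_t$ and $\mu_t$ are bijective for at least one $t\in P$.
\end{enumerate}
Then $\kappa_t$ and $\mu_t$ are bijective for every $t\in P$, and $j$ is \'etale.
\end{Thm}

\begin{proof}
\textbf{Injectivity.}
The formula $(\alpha,\beta)\mapsto\Tr(\mu_t(\alpha)\circ\mu_t(\beta))$ defines a bilinear form on the vector bundle $\bwed^2T_P$.
Its determinant is a section of a power of $\omega_P$, hence a constant.
This constant is non-zero by (B) and Serre duality.
So $\mu_t$ is injective for every $t$, and therefore $\kappa_t$ is injective as well.

For $t\notin\Sigma$, it follows from (A) that $\kappa_t$ is bijective.
The Euler characteristic
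\[
\chi(G_t,G_t)=2-2\ext^1(G_t,G_t)+\ext^2(G_t,G_t)
\]
is constant, and equal to $2-2d+\binom d2$ by (B).
Hence $\mu_t$ is also bijective for $t\notin\Sigma$.

\textbf{Surjectivity.}
Fix $t\in P$, and an affine \'etale neighborhood $S=\Spec R$ over which there is a family $\sG$.
After shrinking $S$, the module $T$ of vector fields is free, and the perfect complex $\mathrm{R}\Hom_{X\times S}(\sG,\sG)$ is represented by a complex of free $R$-modules
\[
K^0\to K^1\to K^2\to K^3\to K^4,\qquad\rk K^k=\ext^k(G_t,G_t).
\]
Its fiber at any $s\in S$ computes $\Ext^*(G_s,G_s)$.
The modules $K^0$ and $K^4$ have rank one, and $\ext^0(G_s,G_s)=\ext^4(G_s,G_s)=1$ for all $s$.
So the first and last differentials vanish.

Lift the relative maps $\kappa\colon T\to H^1(K)$ and $\mu\colon\bwed^2T\to H^2(K)$ to the cocycles of $K^1$ and $K^2$.
By the first step, these lifts are inclusions of subbundles.
Define
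\[
\kappa'\colon K^3\to H^3(K)\to T^*,\qquad c\mapsto\Tr(c\circ\kappa(-)).
\]
On $\Ext^3(G_s,G_s)$ it induces the Serre dual of $\kappa_s$, so it is surjective.
We obtain a complex of vector bundles
\begin{equation}\label{eq:ThreeTerms}
0\to K^1/T\to K^2/\bwed^2T\to\Ker\kappa'\to0,
\end{equation}
whose fiber at $s$ has cohomology groups $\Coker\kappa_s$, $\Coker\mu_s$ and $(\Coker\kappa_s)^*$.

Thus \eqref{eq:ThreeTerms} is exact over the complement $S'\subset S$ of the preimage of $\Sigma$.
Since $S$ is smooth and affine, and $S\setminus S'$ has codimension at least $3$, every vector bundle $V$ on $S$ satisfies
\[
H^0(S',V)=H^0(S,V),\qquad H^1(S',V)=0.
\]
Taking sections over $S'$, we see that \eqref{eq:ThreeTerms} is an exact sequence of projective $R$-modules.
It splits, so its fiber at $t$ is exact.
Hence $\kappa_t$ and $\mu_t$ are bijective.

Finally, $\widehat{\sO}_{M,j(t)}\to\widehat{\sO}_{P,t}$ is bijective on cotangent spaces and its target is regular.
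It is therefore an isomorphism, and $j$ is \'etale.
\end{proof}

\section{The modular component}\label{sec:Conclusion}
We return to $X=F(Y)$ and to the variety $P$ of Section \ref{sec:Picard}.

\begin{proof}[Proof of Theorem \ref{thm:Main}]
A rank one torsion-free sheaf on an integral subvariety of $X$ is stable for every polarization.
Hence $G\mapsto i_*G$ defines a morphism
\[
j\colon P\to M_{\vv_0}(X,\lambda)
\]
to the stable locus, with image $M^\circ_{\vv_0}(X,\lambda)$.
It is injective, since $H$ is spanned by the lines parametrized by the support of $i_*G$.
By Theorem \ref{thm:Picard}, $P\cong J_Y$ is a smooth projective tenfold with trivial canonical bundle.
We check the hypotheses of Theorem \ref{thm:Criterion}.

Let $U_1\subset B$ be the open set of hyperplane sections which are smooth or have a single node.
Its complement has dimension at most $3$, because a general pencil is a Lefschetz pencil.
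Let $\Sigma\subset P$ be the closed set of non-invertible sheaves lying over $B\setminus U_1$.
By Corollary \ref{cor:Fibers}, $\dim\Sigma\le3+4=7$.
So (A) follows from Lemma \ref{lem:LineBundles} and Proposition \ref{prop:Nodal}.

As $j$ is injective, its differential is injective at a general point of $P$.
Such a point is a line bundle on a smooth surface $Z$, so Lemma \ref{lem:LineBundles} gives (B).

We conclude that $j$ is \'etale.
Being also injective and proper, it is an isomorphism onto a connected component of the scheme $M_{\vv_0}(X,\lambda)$.
It identifies the projection $P\to B$ with the support map, and $\rho\circ j^{-1}$ is the required isomorphism $M^\circ_{\vv_0}(X,\lambda)\cong J_Y$ over $B$.
The remaining assertions follow from Theorem \ref{thm:LSV}(3).
\end{proof}

\appendix
\section{Two cohomology groups}
The following bounds are classical; see \cite{AK}.
We include a proof to make clear that they hold on singular surfaces of lines.

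\begin{Lem}\label{lem:Bott}
For every $H\in B$ we have $h^1(Z,\sO_Z)\le5$ and $h^0(Z,\sS^*|_Z)\le5$.
\end{Lem}

\begin{proof}
The surface $Z\subset\Gr(2,5)$ is the zero scheme of a regular section of $\Sym^3\sS^*$.
So $\sO_Z$ is resolved by the bundles $V_k=\bwed^k\Sym^3\sS$.
Writing $\sS^{a,b}=\Sym^{a-b}\sS\otimes(\det\sS)^b$, these are
\[
V_0=\sO,\quad V_1=\sS^{3,0},\quad V_2=\sS^{5,1}\oplus\sS^{3,3},\quad V_3=\sS^{6,3},\quad V_4=\sS^{6,6}.
\]
By the Borel--Weil--Bott theorem, $\sS^{a,b}$ can have cohomology only in degrees $0$, $3$ and $6$, and has none if $2\le b\le4$.
Moreover $h^3(\sS^{5,1})=h^0(\sS^*)=5$.
Since $V_3\otimes\sS^*=\sS^{5,3}\oplus\sS^{6,2}$, we find
\[
h^1(\sO_Z)\le h^3(V_2)=5,\qquad
h^0(\sS^*|_Z)\le h^0(\sS^*)+h^3(V_3\otimes\sS^*)=5.\qedhere
\]
\end{proof}

\end{document}
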